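\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\AC}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\DC}{\mathcal D}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\wb}{\mathbf w}
\newcommand{\pb}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\lb}{\overline\lambda}

\begin{document}
\title{The exact range of tail dependence for unimodal densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
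\maketitle

\begin{abstract}
Balkema and Nolde proved that two coordinates of a light-tailed density are asymptotically independent if the level sets have a limit shape whose bivariate projection is blunt. We extend this theorem to an inequality which also covers shapes with a corner. If the level sets are convex near the corner, the tail dependence coefficient is at most $2\rho/(1+\rho)$, where $\rho\in[0,1)$ measures the sharpness of the corner. For every convex shape, in every dimension, all values up to this bound occur as upper limits. We also find the exact range for densities in the domain of attraction of a max-stable law. For log-concave densities we give a necessary and sufficient condition for asymptotic independence which needs no limit shape.
\end{abstract}

\noindent{\bf Key words:} Asymptotic independence; convex level set; limit shape; log-concave density; tail dependence coefficient

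\noindent{\bf 2020 MSC:} 60G70, 62E20, 52A20

\section{Introduction}

This paper determines how much dependence between extremes is compatible with a given asymptotic shape of the level sets of a light-tailed density. Let $\X=(X_1,\dots,X_d)$, $d\ge2$, have density $f$. Define $u_i(s)$ by $\PP\{X_i>u_i(s)\}=s$, and set
\[
p(s)=\PP\{X_1>u_1(s),\,X_2>u_2(s)\},\qquad \lb=\limsup_{s\to0}p(s)/s .
\]
The coordinates $X_1$ and $X_2$ are \emph{asymptotically independent} if $\lb=0$. When $p(s)/s$ converges, the limit is the tail dependence coefficient $\lambda$.

Sibuya \cite{Sib} proved asymptotic independence for Gaussian densities. Balkema and Nolde \cite{BN10} gave this a geometric explanation. They introduced the class $\AC(D)$ of light-tailed densities whose scaled level sets converge to a star-shaped set $D$. Let $D_{12}$ be the projection of $D$ on the first two coordinates. We choose units so that its coordinatewise supremum is $\one=(1,1)$. The set $D_{12}$ is \emph{blunt} if its closure does not contain $\one$, and the main result of \cite{BN10}, Theorem~3.11, says that $\lb=0$ in this case.

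Later criteria for shapes which reach the corner $\one$ rest on a special form of the density. Balkema and Nolde \cite{BN12} treat homothetic densities, whose level sets are exact multiples of $D$. Lee and Wadsworth \cite{LW} treat bivariate densities with a truncated gamma law along each ray and a piecewise smooth gauge function. Under conditions on the angular density they show that a pointy shape gives asymptotic dependence, and that horizontal and vertical tangents give asymptotic independence. Random scale models are studied in \cite{EOW}. The exponents which are read off from the limit shape in \cite{N14,NW} describe tails on a logarithmic scale and do not determine $\lambda$. The constructions in \cite{BEN} show that in general the link between the limit shape and the max-stable limit is weak.

We show that convexity of the level sets restores the link. For convex $D$ define the \emph{slopes}
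\begin{equation}\label{slopes}
\alpha_1=\inf_{\x\in D}\frac{1-x_1}{1-x_2},\qquad \alpha_2=\inf_{\x\in D}\frac{1-x_2}{1-x_1}.
\end{equation}
They lie in $[0,1)$. Both vanish if $D_{12}$ is blunt. Otherwise the tangent cone of $D_{12}$ at $\one$ has edges $-(\alpha_1,1)$ and $-(1,\alpha_2)$. Write
\[
\alpha=\alpha_1\wedge\alpha_2,\quad \beta=\alpha_1\vee\alpha_2,\quad \rho=\sqrt{\alpha\beta},\qquad
\Lambda(\alpha,\beta)=1-\frac{(1-\alpha)^2}{1-\alpha\beta}\Big(\frac\alpha\beta\Big)^{\alpha/(1-\alpha)},
\]
with $\Lambda(0,\beta)=0$.

\begin{theorem}\label{main}
Let $D\subset\R^d$ be a bounded open convex neighbourhood of the origin, and let $\CC(D)$ be the set of densities in $\AC(D)$ with convex level sets.
\begin{itemize}
\item[\rm(i)] The set of values of $\lb$ on $\CC(D)$ is exactly $[0,\,2\rho/(1+\rho)]$.
\item[\rm(ii)] The set of values of $\lambda$ on those densities in $\CC(D)$ for which $(X_1,X_2)$ lies in the domain of attraction of a max-stable law is exactly $[0,\,\Lambda(\alpha,\beta)]$.
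\end{itemize}
In particular, $X_1$ and $X_2$ are asymptotically independent for all $f\in\CC(D)$ if and only if $\alpha_1\alpha_2=0$.
\end{theorem}

Neither interval depends on the dimension, and they coincide if $\alpha_1=\alpha_2$. We prove more than is stated here.
\begin{itemize}
\item The upper bounds hold for star-shaped $D$ if the level sets are convex near the corner (Theorems~\ref{upper} and~\ref{upper2}). For blunt shapes this condition is empty, so Theorem~3.11 of \cite{BN10} is a special case.
\item The convexity condition cannot be dropped. Without it, every shape which is not blunt admits every $\lambda\in[0,1]$ (Proposition~\ref{any}).
\item For a homothetic density with convex shape, $\alpha_1\alpha_2=0$ is necessary and sufficient for asymptotic independence, whatever the light-tailed generator (Theorem~\ref{homo}).
\item For a log-concave density there is a necessary and sufficient condition on the projected level sets, even if these have no limit shape (Theorem~\ref{logc}).
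\end{itemize}

Section~2 collects what we need on tail dependence. Section~3 proves Theorem~\ref{main}, and Section~4 treats log-concave densities. Examples follow in Section~5. The appendix contains two auxiliary estimates and the counterexample for level sets which are not convex.

\section{Tail dependence}

\subsection{Changing the thresholds}

Quantiles need not be computed exactly. For all real $x_1,x_2$ we have
\begin{gather}
p(s)\ge\PP\{X_1>x_1,X_2>x_2\}\qquad\text{if } s=\max_{i=1,2}\PP\{X_i>x_i\},\label{mono}\\
\big|p(s)-\PP\{X_1>x_1,X_2>x_2\}\big|\le\sum_{i=1}^2\big|s-\PP\{X_i>x_i\}\big|\qquad 0<s<1.\label{lip}
\end{gather}
Both hold because the events $\{X_i>x_i\}$ and $\{X_i>u_i(s)\}$ are nested.

\subsection{Max-stable limits}\label{evt}

We use the following standard facts; see Chapters~1 and~5 of \cite{Res}. Suppose $(X_1,X_2)$ lies in the domain of attraction of a max-stable law with Gumbel marginals. Put $a_i(s)=u_i(s/e)-u_i(s)$. Then
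\begin{equation}\label{vague}
\frac1s\,\PP\Big\{\Big(\frac{X_1-u_1(s)}{a_1(s)},\frac{X_2-u_2(s)}{a_2(s)}\Big)\in\cdot\Big\}\to\nu\qquad s\to0,
\end{equation}
vaguely on $[-\infty,\infty]^2\setminus\{(-\infty,-\infty)\}$. The exponent measure $\nu$ satisfies $\nu\{y_i>t\}=e^{-t}$ and $\nu(B+t\one)=e^{-t}\nu(B)$, and $\lambda=\nu((0,\infty)^2)$. In the coordinates $y_1$ and $z=y_2-y_1$ the restriction of $\nu$ to $\R^2$ is therefore a product $e^{-y_1}dy_1\,\pi(dz)$, where
\begin{equation}\label{pi}
\int d\pi\le1,\qquad\int e^z\,d\pi\le1,\qquad\lambda=\int(1\wedge e^z)\,d\pi .
\end{equation}
The two inequalities are equalities if $\nu$ lives on $\R^2$. We also use that an asymptotically independent pair lies in a bivariate domain of attraction if its marginals lie in univariate ones.

\section{Densities and level sets}

\subsection{The corner of a shape}

Let $\DC_d$ be the class of bounded sets $D=\{n_D<1\}$, where the gauge function $n_D:\R^d\to[0,\infty)$ is continuous and positively homogeneous of degree one. We write $|\cdot|$ for the volume of a set and $L_c=\{f>c\}$. Following \cite{BN10}, a positive continuous density $f$ lies in $\AC(D)$ if there are $c_n\downarrow0$ and $r_n\to\infty$, with $c_{n+1}/c_n\to0$ and $r_{n+1}/r_n\to1$, such that $e^{-\e}r_nD\subset L_{c_n}\subset e^\e r_nD$ eventually for each $\e>0$. Put $r(c)=r_n$ for $c_{n+1}<c\le c_n$. Then $r(2c)\sim r(c)$ for $c\to0$, and
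\begin{equation}\label{incl}
e^{-\e}r(c)D\subset L_c\subset e^\e r(c)D\qquad 0<c<c(\e).
\end{equation}
If $-\log f\sim n_D$ at infinity, then $f\in\AC(D)$, with $c_n=e^{-n^2}$ and $r_n=n^2$.

We keep the normalization $\sup D_{12}=\one$. Thus $n_D(\x)\ge x_1\vee x_2$. If $D_{12}$ is not blunt, we define $\alpha_1,\alpha_2$ as in \eqref{slopes}, with the infimum replaced by the lower limit for $(x_1,x_2)\to\one$ in $D_{12}$. If it is blunt, we set $\alpha_1=\alpha_2=0$. For convex $D$ this agrees with \eqref{slopes}.

\begin{definition}
A density $f\in\AC(D)$ is \emph{convex at the corner} if there is a $\delta\in(0,1)$ such that $L_c\cap\{x_1\wedge x_2>(1-\delta)r(c)\}$ is convex, possibly empty, for all small $c$.
\end{definition}

This holds if the level sets are convex. By \eqref{incl} it also holds for every $f\in\AC(D)$ if $D_{12}$ is blunt.

\begin{lemma}\label{cone}
Suppose $f\in\AC(D)$ is convex at the corner and $D_{12}$ is not blunt. Then $\alpha_1,\alpha_2<1$. If $\vb\in\R^2$ satisfies
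\begin{equation}\label{adm}
v_1>\alpha_1v_2,\qquad v_2>\alpha_2v_1,
\end{equation}
then $\one-t\vb\in D_{12}$ for all small $t>0$.
\end{lemma}

\begin{proof}
Let $\x,\y\in E=D\cap\{x_1\wedge x_2>1-\delta\}$, and choose $\e>0$ with $e^{2\e}\x,e^{2\e}\y\in D$. For small $c$ the points $e^\e r(c)\x$ and $e^\e r(c)\y$ lie in the convex part of $L_c$. So the segment between them lies in $e^\e r(c)D$, and $E$ is convex. Its projection $E_{12}$ is open and convex, and contains $t\one$ for $1-\delta<t<1$. Hence the vectors $\vb$ such that $\one-t\vb\in E_{12}$ for some $t>0$, and then for all smaller $t>0$, form an open convex cone which contains $\one$. By the definition of the slopes this cone is \eqref{adm}.
\end{proof}

\subsection{Monotonicity of the bivariate density}

Let $f\in\AC(D)$. For fixed $\eta>0$ and $i=1,2$, Lemma~\ref{tail} with $U=D\cap\{x_i>1/(1+\eta)\}$ gives
\begin{equation}\label{rapid}
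\PP\{\X\notin(1+\eta)u_i(s)D\}=o(s)\qquad s\to0 .
\end{equation}
It follows that both marginal tails vary rapidly and that $u_1(s)\sim u_2(s)$. Write $\ub=(u_1(s),u_2(s))$ and $r=u_1(s)$. Now let $\eta=\eta(s)$ tend to zero so slowly that
\begin{equation}\label{eta}
|u_2(s)-r|\le\eta r,\qquad\PP\{\X\notin(1+\eta)rD\}=o(s).
\end{equation}
Put $G_s=(1+\eta)rD\cap\{x_1\wedge x_2>(1-2\eta)r\}$. We write points of $\R^d$ as $(\x,\z)$ with $\x\in\R^2$, and define
\[
g(\x)=\int f(\x,\z)\,d\z,\qquad g_s(\x)=\int(f1_{G_s})(\x,\z)\,d\z .
\]
For $d=2$ there is no integration. By \eqref{eta},
\begin{equation}\label{trunc}
\int_{\{x_1\wedge x_2>(1-2\eta)r\}}(g-g_s)\,d\x=o(s),\qquad p(s)=\int_{(0,\infty)^2}g_s(\ub+\y)\,d\y+o(s).
\end{equation}
The next result says that near the corner $g$ almost increases in every direction which points into $D_{12}$.

\begin{proposition}\label{monot}
Suppose $f\in\AC(D)$ is convex at the corner and $D_{12}$ is not blunt. Let $\vb$ satisfy \eqref{adm} and let $M>0$. Then for $s\to0$
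\[
g(\x-t\vb)\ge(1-o(1))\,g_s(\x)\qquad\text{uniformly in }\x\in\R^2,\ 0\le t\le M\eta r .
\]
\end{proposition}

\begin{proof}
We may replace $\vb$ by a small positive multiple. So by Lemma~\ref{cone} we may assume that $v_1,v_2<\delta$ and that $(\one-\vb,\wb)\in D$ for some $\wb\in\R^{d-2}$.

Let $\pb=(\x,\z)\in G_s$ and $f(\pb)/2\le c<f(\pb)$. The following limits are uniform in $\pb$ and $c$. We have $\x/r\to\one$ and $n_D(\pb)\sim r$. Level sets are bounded, so $c\to0$. Since $\pb\in L_c\setminus L_{2c}$, \eqref{incl} gives $r(c)\sim r$. Hence $\pb'=(\x-r\vb,r\wb)$ satisfies $\pb'/r(c)\to(\one-\vb,\wb)$. For small $s$ both $\pb$ and $\pb'$ therefore lie in the convex part of $L_c$, and so does the segment between them. Letting $c\uparrow f(\pb)$ we obtain
\[
f\big(\x-t\vb,\,(1-t/r)\z+t\wb\big)\ge(f1_{G_s})(\x,\z)\qquad0\le t<r .
\]
Integration over $\z$ gives $g(\x-t\vb)\ge(1-t/r)^{d-2}g_s(\x)$.
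\end{proof}

\subsection{Upper bounds}

Monotonicity allows us to compare the mass where both coordinates are extreme with the mass where only one is.

\begin{lemma}\label{move}
Let $\gamma_1,\gamma_2\in(0,1)$ and $\sigma=\sqrt{\gamma_1\gamma_2}$. There is a constant $M$ with the following property. Suppose $h_0,h_1\ge0$ are measurable functions on $\R^2$ such that $h_1(\y-t\vb)\ge h_0(\y)$ for $\y\in(0,\infty)^2$, $0\le t\le M\|\y\|$ and $\vb\in\{(\gamma_1,1),(1,\gamma_2)\}$. Then
\[
\int_{\{y_1y_2<0\}}h_1\ge\frac{1-\sigma}\sigma\int_{(0,\infty)^2}h_0 .
\]
\end{lemma}

\begin{proof}
Put $k=\sqrt{\gamma_2/\gamma_1}$, so that $\gamma_1k=\sigma$. Let $S$ be the open sector spanned by $(1,0)$ and $(1,k)$. Let $t(\y)$ be the linear function with $t(1,0)=1/\gamma_1$ and $t(1,k)=k$. It is positive on $S$. The linear map $T\y=\y-t(\y)(\gamma_1,1)$ satisfies
\[
T(1,0)=(0,-1/\gamma_1),\qquad T(1,k)=(1-\sigma,0).
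\]
So $T$ maps $S$ onto $\{y_1>0>y_2\}$, and $\det T=(1-\sigma)/\sigma$. Hence
\[
\int_{\{y_1>0>y_2\}}h_1=\frac{1-\sigma}\sigma\int_Sh_1(T\y)\,d\y\ge\frac{1-\sigma}\sigma\int_Sh_0 .
\]
Interchanging the indices gives the same inequality for $\{y_2>0>y_1\}$ and the sector spanned by $(0,1)$ and $(1/k,1)$. The two sectors fill the quadrant up to a null set.
\end{proof}

\begin{theorem}\label{upper}
Let $D\in\DC_d$, and let $f\in\AC(D)$ be convex at the corner. Then $\lb\le2\rho/(1+\rho)$.
\end{theorem}

\begin{proof}
If $D_{12}$ is blunt, then $G_s$ is eventually empty, and $p(s)=o(s)$ by \eqref{trunc}. Otherwise choose $\gamma_i\in(\alpha_i,1)$. The vectors $(\gamma_1,1)$ and $(1,\gamma_2)$ satisfy \eqref{adm}, and $g_s(\ub+\y)=0$ if $y_1\vee y_2\ge2\eta r$. By Proposition~\ref{monot} we may apply Lemma~\ref{move} with $h_1=g(\ub+\cdot)$ and $h_0=(1-o(1))g_s(\ub+\cdot)$. Together with \eqref{trunc} this gives
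\[
2(s-p(s))\ge\frac{1-\sigma}\sigma\,p(s)-o(s).
\]
Thus $\lb\le2\sigma/(1+\sigma)$. Let $\gamma_i\downarrow\alpha_i$.
\end{proof}

\begin{theorem}\label{upper2}
Let $D\in\DC_d$, and let $f\in\AC(D)$ be convex at the corner. If $(X_1,X_2)$ lies in the domain of attraction of a max-stable law, then $\lambda\le\Lambda(\alpha,\beta)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{upper} and symmetry we may assume $0<\alpha=\alpha_1\le\alpha_2=\beta$. The marginals are unbounded above and have rapidly varying tails. So their limits are Gumbel, and Section~\ref{evt} applies.

\emph{Step 1: a common scale.} There is a sequence $s\to0$ along which $a_1(s)/a_2(s)\to1$. Otherwise, by continuity, $a_i\ge(1+\e)a_j$ would hold for all small $s$, for some $\e>0$ and some fixed order $i,j$ of the indices. Summation over $s=e^{-n}$ would then contradict $u_1\sim u_2\to\infty$. Along this sequence \eqref{vague} holds with the scale $a=a_1(s)$ in both coordinates. Moreover $a=o(\eta r)$, because $\PP\{X_1>r+\eta r\}=o(s)$.

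\emph{Step 2: monotonicity of $\nu$.} The measures in \eqref{vague} now have densities $h_s(\y)=a^2g(\ub+a\y)/s$. Let $\varphi\ge0$ be continuous with compact support in $\R^2$, let $t>0$, and let $\vb$ satisfy \eqref{adm}. Proposition~\ref{monot} and \eqref{trunc} give
\[
\int\varphi(\y)h_s(\y-t\vb)\,d\y\ge(1-o(1))\int\varphi(\y)h_s(\y)\,d\y-o(1).
\]
Hence $\int\varphi(\y+t\vb)\,d\nu\ge\int\varphi\,d\nu$. By continuity this extends to $\vb=(\alpha,1)$ and $\vb=(1,\beta)$. So $\nu(B-t\vb)\ge\nu(B)$ for these two vectors and all Borel sets $B\subset\R^2$. Taking $B=\{y_1>0,\,z\in I\}$ for a Borel set $I$, we find
\[
e^{\alpha t}\pi(I-(1-\alpha)t)\ge\pi(I),\qquad e^t\pi(I+(1-\beta)t)\ge\pi(I).
\]
Put $A=\alpha/(1-\alpha)$. The first inequality says that under $e^{-Az}\pi(dz)$ a set does not lose mass when it is shifted to the left. So this measure has a non-increasing density $k_-$. Treating the second inequality in the same way, we obtain
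\[
\pi(dz)=k_-(z)e^{Az}\,dz=k_+(z)e^{-z/(1-\beta)}\,dz,
\]
with $k_-$ non-increasing and $k_+$ non-decreasing.

\emph{Step 3: the extremal problem.} Define
\[
z_0=\log\frac\beta\alpha\ge0,\qquad\kappa=\frac{1-\alpha}{1-\alpha\beta}\,e^{-Az_0}\in(0,1),\qquad w(z)=\kappa(1-\alpha e^z)-(1-e^z)_+ .
\]
The function $w$ is concave in $e^z$. It is negative near $\pm\infty$, and $w(z_0)=\kappa(1-\beta)>0$. So it changes sign exactly twice, at points $z_-<z_0<z_+$. Direct integration gives
\begin{align*}
\int_{-\infty}^{z_0}w(z)e^{Az}\,dz&=\kappa e^{Az_0}\frac{(1-\alpha)(1-\alpha\beta)}\alpha-\frac{(1-\alpha)^2}\alpha=0,\\
\int_{z_0}^\infty w(z)e^{-z/(1-\beta)}\,dz&=\kappa(1-\beta)e^{-z_0/(1-\beta)}\Big(1-\frac{\alpha e^{z_0}}\beta\Big)=0 .
\end{align*}
By monotonicity $wk_-\le wk_-(z_-)$ on $(-\infty,z_0)$, and $wk_+\le wk_+(z_+)$ on $(z_0,\infty)$. Hence $\int w\,d\pi\le0$. Since $1\wedge e^z=w(z)+(1-\kappa)+\alpha\kappa e^z$, it follows from \eqref{pi} that
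\[
\lambda\le1-\kappa+\alpha\kappa=\Lambda(\alpha,\beta).\qedhere
\]
\end{proof}

\subsection{The bounds are attained}

We now prove the remaining half of Theorem~\ref{main}. Let $D$ be convex.

First note that if $f$ is log-concave and $-\log f\sim n_D$, then both marginals lie in the Gumbel domain. Indeed $-\log\PP\{X_i>u\}$ is convex by Pr\'ekopa's theorem \cite{Pre}, and it is asymptotic to $u$. So its derivative tends to one. For $\rho=0$ the density proportional to $e^{-n_D}$ therefore completes the proof.

Assume $\rho>0$ and $\alpha_1\le\alpha_2$. Fix $\xi\in[0,1]$, put $\gamma_i=\xi\alpha_i$, and define
\[
m(x_1,x_2)=\frac{x_1-\gamma_1x_2}{1-\gamma_1}\vee\frac{x_2-\gamma_2x_1}{1-\gamma_2}.
\]
Then $m(\x+t\one)=m(\x)+t$ and $m\ge x_1\vee x_2$. The cone $\Gamma=\{m<0\}\subset\R^2$ has edges $-(\gamma_1,1)$ and $-(1,\gamma_2)$. As a function on $\R^d$, $m\le n_D$ by \eqref{slopes}. Let $\psi$ be the inverse of $t\mapsto t+\sqrt t$, and set
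\[
V=m\vee\psi(n_D),\qquad K_t=\{V<t\}=(t+\sqrt t)D\cap\{m<t\}.
\]
The function $V$ is convex, and $V\sim n_D$. The term $\sqrt t$ puts the tip of $K_t$ well inside $(t+\sqrt t)D$, which removes the influence of the other $d-2$ coordinates. More precisely, let $H(\x,t)$ be the $(d-2)$-dimensional volume of the section of $(t+\sqrt t)D$ above $\x\in\R^2$, and let $\ell(t)=H(t\one,t)$. For a Borel set $B\subset\R^2$
\begin{equation}\label{vol}
\frac{|K_{t+\tau}\cap\{(x_1,x_2)\in t\one+B\}|}{\ell(t)}=\int_{B\cap\{m<\tau\}}\frac{H(t\one+\y,t+\tau)}{\ell(t)}\,d\y .
\end{equation}
By Lemma~\ref{fibre} the integrand tends to one locally uniformly in $(\y,\tau)$ for $t\to\infty$, and is bounded by $(1+\|\y\|+|\tau|)^{d-2}$. Suppose $\xi>0$ and $B\subset\{y_1\vee y_2>-c\}$ for some $c$. Then the domain of integration is empty for $\tau\le-c$, and otherwise lies in a centered disk of radius $O(1+|\tau|)$. The same holds for $\xi=0$ and $B=(0,\infty)^2$.

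\begin{proof}[Proof of Theorem~\ref{main}{\rm(ii)}]
Take $f=Ce^{-V}\in\CC(D)$. Then $\PP\{\X\in\cdot\}=C\int e^{-\tau}|K_\tau\cap\cdot\,|\,d\tau$. For the sets $B$ just described, \eqref{vol} and dominated convergence give
\begin{equation}\label{expo}
\frac{\PP\{(X_1,X_2)\in t\one+B\}}{Ce^{-t}\ell(t)}\to\int_Be^{-m(\y)}\,d\y\qquad t\to\infty .
\end{equation}

Let $\xi>0$. Taking for $B$ the complements of lower quadrants, we see that $(X_1,X_2)$ lies in the domain of the max-stable law whose exponent measure has density $e^{-m}$. With $z=y_2-y_1$ and $A=\gamma_1/(1-\gamma_1)$, this density is $e^{-y_1}e^{Az}$ for $z<0$, and $e^{-y_1}e^{-z/(1-\gamma_2)}$ for $z>0$. It gives mass $(1-\gamma_1\gamma_2)/\gamma_i$ to $\{y_i>0\}$. The translation which standardizes the marginals thus moves $z=0$ to $z_0=\log(\gamma_2/\gamma_1)\ge0$. The resulting probability measure $\pi$ has density $\gamma_1e^{A(z-z_0)}/(1-\gamma_1\gamma_2)$ on $(-\infty,z_0)$. By \eqref{pi},
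\[
1-\lambda=\int_{-\infty}^0(1-e^z)\,d\pi=\frac{(1-\gamma_1)^2}{1-\gamma_1\gamma_2}\,e^{-Az_0}.
\]
So $\lambda=\Lambda(\xi\alpha,\xi\beta)$. This is continuous in $\xi$ and vanishes for $\xi\to0$. Hence all values in $(0,\Lambda(\alpha,\beta)]$ occur.

Let $\xi=0$. The limit in \eqref{expo} is finite for $B=(0,\infty)^2$. By Fatou's lemma the quotient tends to infinity for $B=\{y_i>0\}$, $i=1,2$. With $t=u_1(s)\wedge u_2(s)$ we get $p(s)\le\PP\{X_1\wedge X_2>t\}=o(s)$. The marginals lie in the Gumbel domain, so the value $0$ occurs too.
\end{proof}

For part (i) we use the same sets $K_t$, but let the density decrease in steps.

\begin{proof}[Proof of Theorem~\ref{main}{\rm(i)}]
The value $0$ was obtained above. Let $\xi>0$ and $\sigma=\xi\rho$. Let $\mu=\sum_{n\ge2}e^{-n^2}\mu_n$, where $\mu_n$ is the uniform distribution on $[n,n+1/n]$. Put $f=C\mu((V,\infty))$. This density is positive and continuous and has convex level sets. For $c_n=C\mu((n,\infty))$ and $n\ge3$ we have $K_{n-1}\subset L_{c_n}\subset K_n$. Hence $f\in\CC(D)$. Also $\PP\{\X\in\cdot\}=C\int|K_\tau\cap\cdot\,|\,\mu(d\tau)$. We claim that $\lb=2\sigma/(1+\sigma)$.

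Consider thresholds $x_1,x_2$ with $t=x_1\wedge x_2\to\infty$. Put $B_i=\{\y\in\R^2\mid y_i>x_i\}$ and $q=\PP\{X_1>x_1\}+\PP\{X_2>x_2\}$. Levels $\tau\le t$ do not contribute to $q$. The measure $\mu_n$ with $n=\lceil t\rceil+1$ lives on $[t+1,t+3]$, and by \eqref{vol} it contributes at least a constant times $e^{-n^2}\ell(t)$. The levels $\tau>t+3$ contribute $O\big(\ell(t)\sum_{j\ge1}j^de^{-(n+j)^2}\big)=o(q)$. So for each of the sets $B=B_1$, $B_2$, $B_1\cap B_2$,
\begin{equation}\label{steps}
\PP\{(X_1,X_2)\in B\}=C\ell(t)\int_t^{t+3}|(\tau\one+\Gamma)\cap B|\,\mu(d\tau)+o(q).
\end{equation}
Apply Lemma~\ref{move} with $h_0=h_1$ the indicator of a translate of $\Gamma$. It shows that every translate $\Gamma'$ satisfies
\[
|\Gamma'\cap B_1\cap B_2|\le\frac\sigma{1+\sigma}\big(|\Gamma'\cap B_1|+|\Gamma'\cap B_2|\big).
\]
With $x_i=u_i(s)$, \eqref{steps} now gives $\lb\le2\sigma/(1+\sigma)$.

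Next take $x_i=n-\sqrt{\gamma_i}$. For large $n$ the measures $\mu_j$ with $j<n$ do not contribute to \eqref{steps}, and those with $j>n$ are negligible. The cone $n\one+\Gamma$ meets each of $B_1$ and $B_2$ in a triangle of area $(1-\sigma^2)/2$, and meets $B_1\cap B_2$ in a set of area $\sigma-\sigma^2$. So the two marginal probabilities are asymptotically equal, and the ratio of the joint probability to either one tends to $2\sigma/(1+\sigma)$. By \eqref{lip} the claim follows. Finally let $\xi$ range over $(0,1]$.
\end{proof}

\subsection{Homothetic densities}

For homothetic densities with convex shape the slopes decide the question for each single density. That a sharp corner produces dependence is the theme of \cite{BN12}, and we claim no novelty for this half in the plane. The short argument below works in all dimensions and for all generators.

\begin{theorem}\label{homo}
Let $D$ be convex and $f=f_0(n_D)\in\AC(D)$ with $f_0$ non-increasing. Then
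\[
\alpha^d\le\liminf_{s\to0}p(s)/s\le\lb\le2\rho/(1+\rho).
\]
So $X_1$ and $X_2$ are asymptotically independent if and only if $\alpha_1\alpha_2=0$.
\end{theorem}

\begin{proof}
Only the first inequality needs proof, and we may assume $\alpha>0$. Take a point in the closure of $D$ above $\one$. Contraction by the factor $\alpha$ towards this point maps $D\cap\{x_i>1-t\}$ into $D\cap\{x_i>1-\alpha t\}$. By \eqref{slopes} the last set lies in $\{x_1\wedge x_2>1-t\}$. The law of $\X$ is a mixture of uniform distributions on multiples of $D$. Hence $\PP\{X_1\wedge X_2>u\}\ge\alpha^d\PP\{X_i>u\}$ for $i=1,2$ and all $u$. Now use \eqref{mono}.
\end{proof}

\section{Log-concave densities}

If $\rho>0$, the limit shape does not decide whether a given density is asymptotically independent. For log-concave densities this can be decided by comparing two neighbouring level sets. No limit shape is assumed in this section, and the two marginal tails may decay at different rates.

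Let $f=e^{-V}$ be a density with $V:\R^d\to(-\infty,\infty]$ convex, and assume that $X_1$ and $X_2$ are unbounded above. We take the version of $f$ which vanishes on the boundary of its support. Then the sets $K_t=\{V<t\}$, $t>\inf V$, are bounded, open and convex. The functions $b_i(t)=\sup\{x_i\mid\x\in K_t\}$, $i=1,2$, are concave and increase to infinity, so they are continuous and strictly increasing. Define the caps $C_i(t)$ and their depths $\delta_i(t)$ by
\[
C_i(t)=K_{t+1}\cap\{x_i>b_i(t)\},\qquad\delta_i(t)=b_i(t+1)-b_i(t).
\]
The numbers
\[
w_1(t)=b_1(t+1)-\inf_{C_2(t)}x_1,\qquad w_2(t)=b_2(t+1)-\inf_{C_1(t)}x_2
\]
measure how far each cap extends from the corner in the other coordinate. Both $\delta_i$ and $w_i$ depend only on the bivariate projections of the level sets.

\begin{theorem}\label{logc}
The coordinates $X_1$ and $X_2$ are asymptotically independent if and only if
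\[
Q(t):=\frac{\delta_1(t)\delta_2(t)}{w_1(t)w_2(t)}\to0\qquad t\to\infty .
\]
\end{theorem}

We first bound the overlap of two caps of one convex set.

\begin{lemma}\label{caps}
Let $K\subset\R^d$ be bounded, open and convex, with $b_i=\sup_Kx_i$. For $h>0$ put $K^i(h)=K\cap\{x_i>b_i-h\}$, and
\[
\phi_1(h)=b_2-\inf_{K^1(h)}x_2,\qquad\phi_2(h)=b_1-\inf_{K^2(h)}x_1 .
\]
If $0<h_i\le k_i$ for $i=1,2$, then
\[
|K^1(h_1)\cap K^2(h_2)|\le\frac d2\Big(\frac{k_1k_2}{\phi_1(k_1)\phi_2(k_2)}\Big)^{1/2}\big(|K^1(h_1)|+|K^2(h_2)|\big).
\]
\end{lemma}

\begin{proof}
Let $J$ denote the left side, and put $\theta=h_2/\phi_1(h_1)$. If $\theta<1$, contract $K^1(h_1)$ by the factor $1-\theta$ towards a point of its closure where $x_2$ is minimal. The image lies in $K^1(h_1)\setminus K^2(h_2)$. So $J\le(1-(1-\theta)^d)|K^1(h_1)|\le d\theta|K^1(h_1)|$. The last bound is trivial for $\theta\ge1$. Multiplying it by its mirror image gives
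\[
J^2\le d^2\,\frac{h_1}{\phi_1(h_1)}\,\frac{h_2}{\phi_2(h_2)}\,|K^1(h_1)|\,|K^2(h_2)| .
\]
Contraction by $h_i/k_i$ towards a boundary point of $K$ with $x_i=b_i$ shows that $\phi_i(h_i)\ge(h_i/k_i)\phi_i(k_i)$. Finally bound the geometric mean of the two volumes by their arithmetic mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{logc}]
We use the formula
\begin{equation}\label{layer}
\PP\{\X\in B\}=\int e^{-\tau}|K_\tau\cap B|\,d\tau .
\end{equation}
Let $B$ be an open halfspace whose closure meets the closure of $K_t$. By convexity of $V$, contraction towards a common point of the closures gives
\begin{equation}\label{grow}
|K_{t+h}\cap B|\le h^d|K_{t+1}\cap B|\qquad h\ge1 .
\end{equation}

Suppose $Q\to0$, and fix $M\ge1$. Write $u_i(s)=b_i(t_i)$ and $B_i=\{x_i>u_i(s)\}$. Let $t=t_1\wedge t_2$, say $t=t_1$. Then $t\to\infty$ for $s\to0$, and $s\ge e^{-t-1}|C_1(t)|$. By \eqref{grow} the levels $\tau>t+M$ in \eqref{layer} contribute at most $\e_Ms$ to $p(s)$, where $\e_M=e\int_M^\infty h^de^{-h}dh$.

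The other levels which contribute satisfy $t_2<\tau\le t+M$. Apply Lemma~\ref{caps} to $K_\tau$ with
\[
h_i=b_i(\tau)-u_i(s)\le k_i=b_i(\tau)-b_i(\tau-M).
\]
Concavity gives $k_i\le M\delta_i(\tau-M)$. Since $K_\tau\supset K_{\tau-M+1}$, we also have $\phi_1(k_1)\ge w_2(\tau-M)$ and $\phi_2(k_2)\ge w_1(\tau-M)$. Therefore
\[
|K_\tau\cap B_1\cap B_2|\le\tfrac12dM\sqrt{Q(\tau-M)}\,\big(|K_\tau\cap B_1|+|K_\tau\cap B_2|\big).
\]
Integration yields $p(s)/s\le\e_M+dM\sup_{\tau\ge t-M}\sqrt{Q(\tau)}$. Let $s\to0$ and then $M\to\infty$ to obtain $\lb=0$.

Conversely, suppose $Q(t)\ge1/M$ along a sequence $t\to\infty$, for some $M\ge1$. A boundary point of $K_t$ with $x_2=b_2(t)$ lies in the closure of $C_2(t)$ and has $x_1\le b_1(t)$. So $w_1\ge\delta_1$, and similarly $w_2\ge\delta_2$. It follows that $w_i\le M\delta_i$ for $i=1,2$ along the sequence. Put $B_i=\{x_i>b_i(t+1)-M\delta_i(t)\}$. Then both caps lie in $B_1\cap B_2$, and
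\[
\PP\{\X\in B_1\cap B_2\}\ge e^{-t-1}\max_i|C_i(t)| .
\]
By concavity $B_i\subset\{x_i>b_i(t+1-M)\}$. So $\PP\{\X\in B_i\}\to0$, and $B_i$ does not meet $K_{t+1-M}$. Contraction by $1/M$ towards a boundary point of $K_{t+1}$ with $x_i=b_i(t+1)$ gives $|K_{t+1}\cap B_i|\le M^d|C_i(t)|$. From \eqref{layer} and \eqref{grow} we now get
\[
\PP\{\X\in B_i\}\le M^d\,(e^{M-1}+d!)\,e^{-t}|C_i(t)| .
\]
By \eqref{mono} the last two displays imply $\lb>0$.
\end{proof}

\section{Examples}

\begin{example}[Cubes and flat sides]
For $D=(-1,1)^d$ both slopes vanish. Example~3 in \cite{BN10} proves asymptotic independence when the level sets are exact cubes, and notes that it can fail when they are cubes only asymptotically. By Theorem~\ref{upper} it cannot fail if the level sets are convex. One vanishing slope is enough, as for the triangle with vertices $(1,1)$, $(1,-1)$, $(-1,0)$.
\end{example}

\begin{example}[Symmetric corners]
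The open triangle $\Delta$ with vertices $(1,1)$, $(-1,0)$, $(0,-1)$ has $\alpha_1=\alpha_2=1/2$. Example~A.5 in \cite{BN10} obtains $\lambda=0$ for this shape by cutting off the tips of the level sets, a device on which the sets $K_t$ of Section~3.4 are modelled. The full range is $[0,2/3]$.

The corner of the logistic limit set with parameter $\gamma\in(0,1)$ has $\alpha_1=\alpha_2=1-\gamma$. For shapes with this corner our bound is $(2-2\gamma)/(2-\gamma)$. This is the value which Lee and Wadsworth \cite{LW} compute in their model. So no density in $\CC(D)$ with the same corner has a larger coefficient than that model.
\end{example}

\begin{example}[Rounded corners]
Let $B$ be the open unit disk. Let $\varrho$ be continuous, concave and increasing on $[0,\infty)$, with $\varrho(0)=0$ and $\varrho(t)=o(t)$. The sets $K_t=t\Delta+\varrho(t)B$ are the sets $\{V<t\}$ for a convex function $V$, and $Ce^{-V}\in\CC(\Delta)$. Here $b_i(t)=t+\varrho(t)$, so $\delta_1=\delta_2\to1$, and
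\[
\varrho(t+1)\le w_i(t)\le2\delta_1(t)+2\varrho(t+1).
\]
By Theorem~\ref{logc} asymptotic independence holds precisely if $\varrho$ is unbounded, however slowly it grows.
\end{example}

\section{Conclusion}

For light-tailed densities with convex level sets, the restriction which the limit shape puts on the tail dependence coefficient is given completely by the two slopes at the corner. The shape forces asymptotic independence exactly when one of the slopes vanishes. Without convexity it does so exactly when its projection is blunt. If both slopes are positive, a finer description of the density is needed. We have given exact criteria for homothetic and for log-concave densities, but not for an arbitrary single density with convex level sets.

\appendix
\section{Appendix}

\subsection{Supplementary results}

The first estimate is Lemma~3.5 of \cite{BN10}. We include a short proof.

\begin{lemma}\label{tail}
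Let $f\in\AC(D)$, and let $U\subset D$ be open and non-empty. Then $\PP\{\X\notin rD\}=o(\PP\{\X\in rU\})$ for $r\to\infty$.
\end{lemma}

\begin{proof}
Choose $\e>0$ and a ball $U_0\subset U\cap e^{-4\e}D$. Choose $n=n(r)$ with $r_n\sim e^{-2\e}r$. Eventually $rU_0\subset L_{c_{n-1}}$ and $L_{c_n}\subset rD$. Hence $\PP\{\X\in rU\}\ge c_{n-1}r^d|U_0|$. On the other hand $\PP\{\X\notin rD\}\le\sum_{k\ge n}c_k|L_{c_{k+1}}|=O(c_nr^d)$, since the ratio of successive terms tends to zero. Now use $c_n/c_{n-1}\to0$.
\end{proof}

\begin{lemma}\label{fibre}
Let $D$ be convex and $D_{12}$ not blunt. Define $H$ and $\ell$ as in Section~3.4, where for $d=2$ we read $H(\cdot,t)$ as the indicator of $(t+\sqrt t)D$. Then $H(t\one+\y,t+\tau)/\ell(t)\to1$ locally uniformly in $(\y,\tau)$ for $t\to\infty$. For large $t$ the quotient is at most $(1+\|\y\|+|\tau|)^{d-2}$ for all $\y$ and all $\tau>-t$.
\end{lemma}

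\begin{proof}
The set $\{(\x,\z,t)\mid t>0,\ n_D(\x,\z)<t+\sqrt t\}$ is convex. The gauge function of $D_{12}$ at $t\one+\y$ is at most $t+O(\|\y\|)$. So $\{H>0\}$ contains a ball of radius $R=c\sqrt t$ around $(t\one,t)$, for some $c>0$ and all large $t$. This settles $d=2$. For $d>2$ the function $k=H^{1/(d-2)}$ is concave on $\{H>0\}$ by the Brunn--Minkowski inequality. A positive concave function whose domain contains the ball of radius $R$ around $\pb$ satisfies
\[
1-\|\mathbf h\|/R\le k(\pb+\mathbf h)/k(\pb)\le1+\|\mathbf h\|/R
\]
throughout its domain. Both assertions follow.
\end{proof}

\subsection{A counterexample}

The construction below adds mass along a ray without changing the limit shape. Related mixtures are used for meta densities in \cite{BEN}.

\begin{proposition}\label{any}
Let $D\in\DC_d$ with $D_{12}$ not blunt. Every number in $[0,1]$ is the coefficient $\lambda$ of a density in $\AC(D)$ with star-shaped level sets.
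\end{proposition}

\begin{proof}
Choose $\pb\in\partial D$ with $p_1=p_2=1$. Use the linear coordinates $t=(x_1+x_2)/2$, $y=(x_1-x_2)/2$ and $z_j=x_j-tp_j$ for $j\ge3$. Let $k(v)=(1-|v|)_+$. Put $q(t)=\exp(\sqrt{1+t}-1-t)$ for $t\ge0$, and $q(t)=k(t)$ for $t<0$. Let $a(t)=a_0(1+|t|)^\theta$ with $a_0>0$ and $\theta\in\{-\frac14,0,\frac14\}$. Define
\[
h=q(t)\,k(y/a(t))\prod_{j\ge3}k(z_j),\qquad f=C(e^{-n_D}+h).
\]
Both terms are continuous and non-increasing along rays, so the level sets are star-shaped. On the support of $h$ we have $\x/t\to\pb$ at infinity, and hence $n_D(\x)\sim t$. Thus $-\log f\sim n_D$, and $f\in\AC(D)$.

Under the density proportional to $h$ the first two coordinates are $T\pm a(T)W$. Here $T$ and $W$ are independent, $W$ has density $k$, and $T$ has density proportional to $qa$. The tail $G$ of $T$ satisfies $G(u+v)/G(u)\to e^{-v}$ and $u^de^{-u}=o(G(u))$. The two coordinates have the same tail, which is at least $G(u)/2$. The term $e^{-n_D}$ contributes only $O(u^de^{-u})$ to $\PP\{X_i>u\}$. So by \eqref{lip}
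\[
\lambda=\lim_{u\to\infty}\frac{\PP\{T-a(T)|W|>u\}}{\PP\{T+a(T)W>u\}},
\]
provided this limit exists.

For $\theta=0$ the limit is $\mathbb Ee^{-a_0|W|}/\mathbb Ee^{a_0W}$, which takes every value in $(0,1)$ as $a_0$ varies. For $\theta<0$ the quotient is eventually at least $G(u+\e)/G(u-\e)$ for each $\e>0$, so $\lambda=1$. For $\theta>0$ the numerator is at most $G(u)$, and the denominator is eventually at least $G(u-M)\PP\{W>\frac12\}$ for each $M$, so $\lambda=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEN} G. Balkema, P. Embrechts and N. Nolde. Sensitivity of the limit shape of sample clouds from meta densities. \emph{Bernoulli} 18 (2012), 1386--1404.

\bibitem{BN10} G. Balkema and N. Nolde. Asymptotic independence for unimodal densities. \emph{Adv. Appl. Probab.} 42 (2010), 411--432. Numbering as in arXiv:0912.4331.

\bibitem{BN12} G. Balkema and N. Nolde. Asymptotic dependence for light-tailed homothetic densities. \emph{Adv. Appl. Probab.} 44 (2012), 506--527.

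\bibitem{EOW} S. Engelke, T. Opitz and J. Wadsworth. Extremal dependence of random scale constructions. \emph{Extremes} 22 (2019), 623--666.

\bibitem{LW} J. Lee and J. Wadsworth. Geometric criteria for identifying extremal dependence and flexible modeling via additive mixtures. Preprint, arXiv:2512.24392.

\bibitem{N14} N. Nolde. Geometric interpretation of the residual dependence coefficient. \emph{J. Multivariate Anal.} 123 (2014), 85--95.

\bibitem{NW} N. Nolde and J. L. Wadsworth. Linking representations for multivariate extremes via a limit set. \emph{Adv. Appl. Probab.} 54 (2022), 688--717.

\bibitem{Pre} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{Res} S. I. Resnick. \emph{Extreme Values, Regular Variation, and Point Processes}. Springer, New York, 1987.

\bibitem{Sib} M. Sibuya. Bivariate extreme statistics, I. \emph{Ann. Inst. Statist. Math.} 11 (1960), 195--210.

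\end{thebibliography}
\end{document}
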